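\documentclass{amsart}

\usepackage{geometry}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{corollary}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}

\newcommand{\bk}{\Bbbk}
\newcommand{\mC}{\mathbb{C}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\mG}{\mathbb{G}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
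\newcommand{\fz}{\mathfrak{z}}
\newcommand{\tg}{\widetilde{\mathfrak{g}}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Coh}{\operatorname{Coh}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\rk}{\operatorname{rank}}

\title[Support of simple non-restricted modules]{On the support of simple non-restricted modules for Lie algebras and quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We use hypersurface support to determine the support varieties of the simple modules with regular Harish-Chandra character and arbitrary $p$-character $\chi$ for a semisimple Lie algebra. Each of these varieties consists of all nilpotent elements that centralise $\chi$. This holds in every type for large $p$, and in type $A$ for all $p$ above the Coxeter number. The same method gives the complexity of the simple modules in the regular unipotent blocks of De Concini--Kac quantum groups at roots of unity of prime power order. We also show that for singular characters, unlike in the restricted case, the central character of a simple module does not determine its support.
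\end{abstract}

\maketitle

\section*{Introduction}

A basic problem in any theory of support varieties is to compute the supports of the simple modules. For small quantum groups this was solved by Drupieski, Nakano and Parshall \cite{DNP}, following work on induced modules in \cite{Os, NPV}. They also solved it for restricted modules of a semisimple Lie algebra $\fg$ in characteristic $p$, whenever Lusztig's character formula holds. The answer depends only on the central character, and for a regular one it is the whole nilpotent cone $\cN$.

Most simple $\fg$-modules are not restricted, but have a non-zero $p$-character $\chi\in\fg^\ast$. Friedlander and Parshall \cite{FP} attached a support variety $\cV(M)\subset\cN$ to every module $M$ with a $p$-character. Premet proved that $\cV(M)$ lies in the centraliser $\fz(\chi)$, see \cite{P2}, and that for each $\chi$ some module has support $\cN\cap\fz(\chi)$, see \cite{P3}. This leaves open what the support of a given simple module is. The method of \cite{DNP} starts from an expansion in Weyl characters, which is not available when $\chi\neq0$.

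In this paper we answer the question for regular Harish-Chandra characters. In Theorem~\ref{thm:main} we prove that \emph{every} simple module $L$ with such a character satisfies
\[\cV(L)\;=\;\cN\cap\fz(\chi).\]
This holds for all $\chi$ when $p$ is large. It holds for all $p$ above the Coxeter number when $\chi$ is regular in some Levi subalgebra, which covers all $\chi$ in type $A$. For large $p$ we find moreover that the extension groups between two such modules either vanish in all degrees or grow at the maximal possible rate. Theorem~\ref{thm:quantum} is the counterpart for non-restricted modules of De Concini--Kac quantum groups.

Our starting point is the hypersurface support of Negron and Pevtsova \cite{NP}, which Coulembier \cite{Co} recently used to prove naturality of support for small quantum Borel groups. There one tests a module for finite projective dimension over hypersurfaces defined by the Frobenius centre. We enlarge the family of hypersurfaces by allowing the Harish-Chandra parameter to enter the equation as well. The hypersurfaces that detect $L$ then form a finite cover of a closed subset of $\fz(\chi)$, and $\cV(L)$ is the nilpotent part of that subset. The advantage is that the subset itself turns out to be the whole vector space $\fz(\chi)$, which can be proved by formal arguments.

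We give two such arguments, both for the noncommutative Springer resolution of Bezrukavnikov and Mirkovi\'c \cite{BM}. The first uses their Koszul grading, and is modelled on the principle that purity implies equivariant formality \cite{GKM}. The second uses an equivariant Euler characteristic, in the spirit of \cite{Os, NPV}. The passage to representations rests on \cite{BMR, BM} and on the work of Tanisaki \cite{Ta}.

Our results have two limitations. The lower bound on $p$ for general $\chi$ is inherited from \cite{BM} and is not explicit. We also do not determine the supports for singular Harish-Chandra characters. Proposition~\ref{prop:singular} shows that the answer there has to be of a different nature, since two simple $\mathfrak{sl}_4$-modules with the same central character can have different supports.

Section~\ref{sec:op} sets up cohomological operators and gives two criteria for a support to be large. Section~\ref{sec:spr} applies them to the noncommutative Springer resolution, and Section~\ref{sec:rep} deduces the results on Lie algebras and quantum groups. Appendix~\ref{sec:app} checks that a standard construction from commutative algebra is valid in our setting.

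\section{Cohomological operators}\label{sec:op}

Throughout, $\bk$ is an algebraically closed field.

\subsection{Definitions}

\subsubsection{}\label{sec:data}
Fix a noetherian $\bk$-algebra $A$ of finite global dimension, a finite dimensional vector space $U$, and a linear map $w\mapsto f_w$ from $U$ to the centre of $A$. Fix also finite dimensional $A$-modules $M,N$ that are annihilated by all $f_w$.

For a subspace $U'\subset U$, we write $A/U'$ for the quotient of $A$ by the $f_w$ with $w\in U'$. We call $U'$ {\bf regular} if the Koszul complex $A\otimes\Lambda U'$ has homology only in degree $0$. We place the generators of $\bk[U']=\Sym (U')^\ast$ in cohomological degree $2$.

We say that these data are {\bf graded} by a free abelian group if $A,U,M,N$ are graded by it and $w\mapsto f_w$ preserves the grading. We refer to such a grading as the weight. A morphism that raises weights by $\mu$ has weight $\mu$, and $U^\ast$ has the opposite weights to $U$.

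The following model for the operators of Gulliksen and Eisenbud \cite{Gu, Ei} is due to Avramov and Buchweitz \cite{AB}. We recall the proof in Appendix~\ref{sec:app}.

\begin{lemma}\label{lem:model}
There is a complex $(X,d)$ in non-negative degrees, together with operators $\partial_w$ of degree $-1$, linear in $w\in U$ and satisfying $\partial_w^2=0=d\partial_w+\partial_wd$, with the following property. For a subspace $U'\subset U$, with basis $w_i$ and dual basis $t_i$, consider the dg $\bk[U']$-module
\[C_{U'}\;:=\;\Big(X\otimes\bk[U'],\;d+\sum_i\partial_{w_i}\otimes t_i\Big).\]
If $U'$ is regular, then $H(C_{U'})\cong\Ext^\bullet_{A/U'}(M,N)$. If the data are graded, all of this can be chosen compatibly with weights.
\end{lemma}

\begin{lemma}\label{lem:perturb}
Let $U=U_1\oplus U_0$ with $U_0$ regular, and set $E=\Ext^\bullet_{A/U_0}(M,N)$. As a dg $\bk[U_1]$-module, $C_U$ is homotopy equivalent to $(E\otimes\bk[U_1],\delta)$ for some differential $\delta$. If the data and the decomposition are graded, then $\delta$ can be taken of weight zero.
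\end{lemma}
\begin{proof}
We obtain $C_U$ from $C_{U_0}\otimes\bk[U_1]$ by adding $\sum_i\partial_{w_i}\otimes t_i$ to the differential, where $w_i$ runs over a basis of $U_1$. Choose a deformation retraction of $C_{U_0}$ onto its cohomology $E$, preserving weights in the graded case, and apply the homological perturbation lemma. The series involved are finite on every element. Indeed, the homotopy and the $\partial_{w_i}$ lower the degree in $C_{U_0}$, which is bounded below.
\end{proof}

The case $U_0=0$ shows that $C_U$ is homotopy equivalent to a dg module that is free of finite rank over $\bk[U]$.

\begin{definition}
The closed cone $\Sigma(M,N)\subset U$ is the support of the finitely generated graded $\bk[U]$-module $H(C_U)$.
\end{definition}

\subsection{Properties of the support}

The {\bf growth rate} of a graded vector space $V$ is the least $c\ge0$ for which $\dim V^n=O(n^{c-1})$. For a non-zero finitely generated graded module over a polynomial ring, it equals the dimension of the support.

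\begin{lemma}\label{lem:supp}
\begin{enumerate}
\item If $U'\subset U$ is regular, then $\Ext^\bullet_{A/U'}(M,N)$ is a finitely generated $\bk[U']$-module with support $\Sigma(M,N)\cap U'$.
\item If $w\neq0$ spans a regular subspace, then $w\in\Sigma(M,N)$ if and only if $\Ext^\bullet_{A/(f_w)}(M,N)$ is infinite dimensional.
\item In the setting of Lemma~\ref{lem:perturb}, assume that $\dim E<\infty$. Then the projection of $\Sigma(M,N)$ to $U_1$ is closed. It consists of the $x\in U_1$ for which the $\mZ/2$-graded complex $(E,\delta(x))$ has non-zero cohomology.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $D$ be a $\mZ/2$-graded complex of free modules of finite rank over a polynomial ring. Then a point lies in the support of $H(D)$ if and only if the fibre of $D$ at that point has non-zero cohomology. To see this, localise at the point and divide by the coordinates one at a time, using the long exact sequence and Nakayama's lemma.

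Part (1) follows because $C_{U'}=C_U\otimes_{\bk[U]}\bk[U']$, and part (2) is a special case. In part (3), the module $H(C_U)$ is finitely generated over the subring $\bk[U_1]$. Its support over that subring is therefore the projection of $\Sigma(M,N)$, and we apply the first paragraph to $D=E\otimes\bk[U_1]$.
\end{proof}

We can now state our two criteria.

\begin{proposition}\label{prop:crit}
Let $U=U_1\oplus U_0$ with $U_0$ regular, and assume that $E=\Ext^\bullet_{A/U_0}(M,N)$ is finite dimensional. Assume that the data and the decomposition are graded.
\begin{enumerate}
\item Suppose that the grading is by $\mZ$, that all weights of $U_1$ are at least $2$, and that $E^n$ has weight $-n$ for all $n$. Then $H(C_U)\cong E\otimes\bk[U_1]$ as a $\bk[U_1]$-module. In particular, $\Sigma(M,N)$ is either empty or projects onto $U_1$.
\item Suppose that $\sum_n(-1)^n\dim E^n_\mu\neq0$ for some weight $\mu$. Then the projection of $\Sigma(M,N)$ to $U_1$ contains the zero weight space of $U_1$.
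\end{enumerate}
\end{proposition}
\begin{proof}
For (1), define the defect of a homogeneous element of $E\otimes\bk[U_1]$ as the sum of its cohomological degree and its weight. Elements of $E$ have defect $0$. The generator of $\bk[U_1]$ dual to a vector of weight $m$ has defect $2-m\le0$. Hence there are no non-zero elements of positive defect. Since $\delta$ raises the defect by $1$, it vanishes on $E$, and thus everywhere.

For (2), take $x\in U_1$ of weight zero. Then $\delta(x)$ preserves the weight space $E_\mu$. As $E_\mu$ has non-zero Euler characteristic, it is not acyclic, and Lemma~\ref{lem:supp}(3) applies.
\end{proof}

\section{The noncommutative Springer resolution}\label{sec:spr}

Let $G$ be a simply connected semisimple group over $\bk$, and let $h$ be the largest Coxeter number of its simple factors. We assume that $\bk$ has characteristic $0$ or $p>h$. We fix a non-degenerate invariant form on $\fg=\Lie G$.

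\subsection{Set-up}

\subsubsection{}\label{sec:tilt}
Let $\tg$ be the variety of pairs $(\fb,y)$, where $\fb\subset\fg$ is a Borel subalgebra and $y\in\fb$. Let $\ft$ be the abstract Cartan subalgebra, and let $\nu:\tg\to\ft$ send $(\fb,y)$ to $y$ modulo $[\fb,\fb]$. We let $\tau\in\mG_m$ act on $\tg$ by $y\mapsto\tau^2y$.

By \cite[\S1.5]{BM}, there is a $G\times\mG_m$-equivariant vector bundle $\cE$ on $\tg$ which is a tilting generator. This means that it has no higher self-extensions and generates the derived category of quasi-coherent sheaves. From now on
\[A\;:=\;\End(\cE)^{\mathrm{op}}.\]
This is an algebra over $\cO(\fg\times\ft)$, finite over $\cO(\fg)$ and of finite global dimension. Since $\tg$ has trivial canonical bundle and the same dimension as $\fg$, Grothendieck duality gives $\RHom_{\cO(\fg)}(A,\cO(\fg))\cong A$. Hence $A$ is projective over $\cO(\fg)$.

\subsubsection{}\label{sec:e}
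Fix a nilpotent element $e\in\fg$, with centraliser $Z\subset G$ and Springer fibre $\cB_e\subset\tg$. We use the following facts from \cite[\S\S2, 5, 6]{Ja}. The Lie algebra $\fz$ of $Z$ is the centraliser of $e$ in $\fg$, and $\fz=[\fg,e]^\perp$. There is a cocharacter $\varphi$ associated with $e$, defining a grading $\fg=\bigoplus_j\fg(j)$ with $e\in\fg(2)$ and $\fz\subset\bigoplus_{j\ge0}\fg(j)$. The identity component $Z^\circ$ is a semidirect product of a reductive and a unipotent group. It follows that $\cN\cap\fz$ is irreducible, of dimension $\dim Z-\rk Z$.

We apply Section~\ref{sec:op} to $U=\fg\oplus\ft$, where $w=(x,\lambda)$ defines the function
\[f_w(\fb,y)\;=\;(x,y-e)-(\lambda,\nu(\fb,y))\]
on $\tg$. If $f_w=0$, then $x$ is orthogonal to all nilpotent elements, so that $x=0$ and then $\lambda=0$.

The subspace $\fg\subset U$ is regular by projectivity of $A$. The quotient is the finite dimensional algebra
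\[B\;:=\;A\otimes_{\cO(\fg)}\bk_e.\]
The linear functions on $\ft$ are nilpotent in $B$. Simple $B$-modules are therefore annihilated by all $f_w$.

\begin{lemma}\label{lem:base}
Let $U'\subset U$ be a subspace such that the zero scheme $W\subset\tg$ of the $f_w$, $w\in U'$, has codimension $\dim U'$. Then $U'$ is regular, and $\cE|_W$ yields an $\cO(\fg)$-linear equivalence
\[D^b(\Coh W)\;\simeq\;D^b(A/U'\text{-}\mathrm{mod}).\]
\end{lemma}
\begin{proof}
The Koszul complex of $U'$ on $\tg$ resolves $\cO_W$. Hence $A\otimes\Lambda U'$ computes $\RHom(\cE|_W,\cE|_W)$. The former lives in non-positive and the latter in non-negative degrees, so both are concentrated in degree $0$. The bundle $\cE|_W$ is a generator by adjunction. The equivalence is now a case of \cite[Theorem~7.6]{HV}.
\end{proof}

The same equivalence holds equivariantly for a torus that preserves $U'$.

\subsubsection{}\label{sec:slice}
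Choose a $\varphi$-stable complement $\fs$ to $[\fg,e]$ in $\fg$, and set $S=e+\fs$. The subgroup $\{(\varphi(\tau)^{-1},\tau)\}$ of $G\times\mG_m$ fixes $e$ and contracts $S$ to it. It defines the {\bf Kazhdan grading} on $A$ and $U$, in which $\fg(j)\subset U$ has weight $j+2$ and $\ft\subset U$ has weight $2$. We have a graded decomposition
\begin{equation}\label{eq:dec}
U=\fz\oplus U_0,\qquad U_0:=\fs^\perp\oplus\ft,
\end{equation}
and all weights of $\fz$ are at least $2$.

The zero scheme of $U_0$ is the resolved slice
\[Y\;=\;\{(\fb,y)\in\tg\mid y\in S,\ \nu(\fb,y)=0\}.\]
Since $G\times S\to\fg$ is smooth, $Y$ is smooth of codimension $\dim U_0$. By Lemma~\ref{lem:base}, $U_0$ is regular and $A^0:=A/U_0$ has finite global dimension. The algebra $A^0$ is finite over the positively graded ring $\cO(S)$, so its simple graded modules are the simple $B$-modules equipped with a grading.

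The following is the Koszul property from \cite[\S\S5.3--5.5 and \S6]{BM}.

\begin{theorem}[Bezrukavnikov--Mirkovi\'c]\label{thm:BM}
Assume that the characteristic of $\bk$ is $0$, or larger than a bound which depends only on the root system. Let $S$ be the Slodowy slice. Then the simple $B$-modules can be graded in such a way that $\Ext^n_{A^0}(L,L')$ has weight $-n$, for all simple $L,L'$ and all $n$.
\end{theorem}

\subsection{Hypersurfaces}

Part (1) below is the usual estimate for the singular support of a coherent sheaf, see \cite{AG}, in our coordinates. We write $\pi:U\to\fz$ for the projection in \eqref{eq:dec}.

\begin{proposition}\label{prop:hyper}
Let $L,L'$ be simple $B$-modules, and set $\Sigma=\Sigma(L,L')$.
\begin{enumerate}
\item If $(x,\lambda)\in\Sigma$, then $x\in\fz$, and there is a Borel subalgebra $\fb$ containing $e$ and $x$ such that $\nu(\fb,x)=\lambda$.
\item The support of $\Ext^\bullet_B(L,L')$ in $\fg$ is $\cN\cap\pi(\Sigma)$.
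\item The subset $\pi(\Sigma)\subset\fz$ is closed and stable under $Z^\circ$.
\end{enumerate}
\end{proposition}
\begin{proof}
For (1), we may assume that $w=(x,\lambda)$ is non-zero. The hypersurface $W=\{f_w=0\}$ contains $\cB_e$. Under Lemma~\ref{lem:base}, the module $L$ corresponds to a bounded complex on $W$ whose cohomology is supported on $\cB_e$. If $W$ were smooth along $\cB_e$, this complex would be perfect, and $\Ext^\bullet_{A/(f_w)}(L,L')$ would be finite dimensional. By Lemma~\ref{lem:supp}(2), the differential of $f_w$ must therefore vanish at some point $(\fb,e)$.

Differentiating along the $G$-orbit, on which $\nu$ is constant, gives $(x,[\fg,e])=0$. Thus $x\in\fz$. Differentiating along the fibre $\fb$ gives $(x,y)=(\lambda,\nu(\fb,y))$ for all $y\in\fb$. Thus $x\in[\fb,\fb]^\perp=\fb$ and $\nu(\fb,x)=\lambda$.

By (1), a point $(x,\lambda)\in\Sigma$ has $\pi(x,\lambda)=x$, and $x$ is nilpotent if and only if $\lambda=0$. Part (2) now follows from Lemma~\ref{lem:supp}(1) for $U'=\fg$.

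In (3), closedness is Lemma~\ref{lem:supp}(3). The group $Z^\circ$ acts on $A$, and permutes the $f_w$ through its adjoint action on $\fg$. Being connected, it fixes the isomorphism classes of $L$ and $L'$. By Lemma~\ref{lem:supp}(2) it preserves $\Sigma$, and hence $\pi(\Sigma)$.
\end{proof}

\subsection{Supports of the simple modules}

\begin{theorem}\label{thm:large}
Assume that the characteristic is as in Theorem~\ref{thm:BM}. For simple $B$-modules $L,L'$, the module $\Ext^\bullet_B(L,L')$ is either zero or has support $\cN\cap\fz$.
\end{theorem}
\begin{proof}
By \ref{sec:slice} and Theorem~\ref{thm:BM}, we can apply Proposition~\ref{prop:crit}(1) to the decomposition \eqref{eq:dec}. So $\pi(\Sigma(L,L'))$ is either empty or equal to $\fz$. We conclude by Proposition~\ref{prop:hyper}(2).
\end{proof}

For the next theorem, the characteristic is again only required to be $0$ or $p>h$.

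\begin{theorem}\label{thm:levi}
Assume that $e$ is regular in a Levi subalgebra $\fl\subset\fg$. For every simple $B$-module $L$, there is a simple $B$-module $L'$ such that $\Ext^\bullet_B(L,L')$ has support $\cN\cap\fz$.
\end{theorem}

Let $T\subset Z^\circ$ be the connected centre of the Levi subgroup of $\fl$. We take $\varphi$ with values in that Levi subgroup, and we choose $\fs$ to be $T$-stable. Then $A$, $U$ and \eqref{eq:dec} are graded by the characters of $T$, compatibly with the Kazhdan grading. We fix a grading for $T\times\mG_m$ on each simple $B$-module.

\begin{lemma}\label{lem:euler}
For every simple $B$-module $L$, there are a simple $B$-module $L'$ and a character $\mu$ of $T$ such that
\[\sum_n(-1)^n\dim\Ext^n_{A^0}(L,L')_\mu\;\neq\;0.\]
\end{lemma}
\begin{proof}
The minimal $T\times\mG_m$-graded projective resolution of $L$ over $A^0$ is finite. After forgetting the Kazhdan grading, the multiplicities of the indecomposable projectives in it are the numbers $\dim\Ext^n_{A^0}(L,L')_\mu$. If all the alternating sums were zero, then $L$ would have class zero in the Grothendieck group of finitely generated $T$-graded $A^0$-modules. By Lemma~\ref{lem:base}, that group is $G_0^T(Y)$, the Grothendieck group of $T$-equivariant coherent sheaves on $Y$.

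The same equivalence identifies $G_0^T(\cB_e)$ with the Grothendieck group of finite dimensional $T$-graded $B$-modules. This is a free module over the representation ring $R(T)$, with the simple modules as a basis. It thus suffices to show that the kernel of $G_0^T(\cB_e)\to G_0^T(Y)$ is $R(T)$-torsion.

The fixed locus $S^T$ is a transverse slice in $\fl$ to the regular nilpotent orbit. Hence $e$ is an isolated point of $S^T\cap\cN$, and by the contracting action it is the only point. So $T$ has no fixed points on $Y\setminus\cB_e$. By Thomason's localisation theorem \cite[Th\'eor\`eme~2.1]{Th}, the map $G_0^T(\cB_e)\to G_0^T(Y)$ becomes an isomorphism over the fraction field of $R(T)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:levi}]
Take $L'$ as in Lemma~\ref{lem:euler}. By Proposition~\ref{prop:crit}(2), the set $\pi(\Sigma(L,L'))$ contains $\fz^T$. Our assumption on the characteristic allows us to choose $s\in\Lie T\subset\fz^T$ with centraliser $\fl$ in $\fg$. Then $[\fz,s]+\fz^T=\fz$. This says that the action map $Z^\circ\times\fz^T\to\fz$ has surjective differential at $(1,s)$, so its image is dense. Proposition~\ref{prop:hyper}(3) now gives $\pi(\Sigma(L,L'))=\fz$, and Proposition~\ref{prop:hyper}(2) finishes the proof.
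\end{proof}

\section{Non-restricted representations}\label{sec:rep}

The {\bf complexity} of a module $M$ over a finite dimensional algebra is the growth rate of its minimal projective resolution. It equals the largest growth rate of $\Ext^\bullet(M,L')$ for simple $L'$, so it is invariant under Morita equivalence.

\subsection{Reducing to the Springer resolution}

\subsubsection{}\label{sec:FP}
Let $G$ be as in Section~\ref{sec:spr}, with $\bk$ of characteristic $p>h$. We identify $\fg^\ast$ with $\fg$. For $\chi\in\fg^\ast$, let $U_\chi(\fg)$ be the reduced enveloping algebra. The support variety of a non-zero finite dimensional $U_\chi(\fg)$-module $M$ is
\[\cV(M)\;=\;\{0\}\cup\{0\neq x\in\cN\mid M\text{ is not free over }U_\chi(\bk x)\}.\]
By \cite[\S\S6--7]{FP}, this is a closed cone, it agrees with the cohomological support, and its dimension is the complexity of $M$. By \cite{P2}, we have
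\begin{equation}\label{eq:premet}
\cV(M)\;\subset\;\cN\cap\fz(\chi).
\end{equation}

The Harish-Chandra character of a simple module is given by a Weyl group orbit of some $\lambda+\rho\in\ft^\ast$. It is {\bf regular} if $\langle\lambda+\rho,\alpha^\vee\rangle\neq0$ in $\bk$ for all roots $\alpha$. We write $U_\chi(\fg)^{\mathrm{reg}}$ for the direct factor of $U_\chi(\fg)$ whose simple modules are those with regular Harish-Chandra character.

\subsubsection{}\label{sec:jordan}
Let $\chi=s+e$ be the Jordan decomposition. The centraliser $\fl$ of $s$ is a Levi subalgebra. Since $p>h$, it is the direct sum of its toral centre and $\fl'=[\fl,\fl]$, and $\fl'$ is the Lie algebra of a simply connected semisimple group. The variety $\cN\cap\fz(\chi)$ is the set of nilpotent elements of $\fl'$ that commute with $e$. By \ref{sec:e}, it is irreducible of dimension
\[d(\chi)\;:=\;\dim Z_G(\chi)-\rk Z_G(\chi).\]

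\begin{proposition}\label{prop:morita}
The algebra $U_\chi(\fg)^{\mathrm{reg}}$ is Morita equivalent to a product of copies of the algebra $B$ attached to $(\fl',e)$, up to Frobenius twist.
\end{proposition}
\begin{proof}
By \cite{WK} and \cite[Theorem~3.2]{FP}, parabolic induction is an equivalence from $U_\chi(\fl)$-modules to $U_\chi(\fg)$-modules. It preserves the parameter $\lambda$, and a parameter which is regular for $\fg$ is regular for $\fl'$. The reduced enveloping algebra of the centre of $\fl$ is a product of copies of $\bk$, and the restriction of $\chi$ to $\fl'$ is $e$. We may thus assume that $\chi=e$.

In that case $\lambda$ is integral, and a regular $\lambda$ can be taken in the fundamental alcove. By \cite{BMR} and \cite[\S1.6]{BM}, the completion of $U(\fg)$ at the central character $(e,\lambda)$ is Morita equivalent to the completion of $A$ at $e$. This equivalence comes from splitting an Azumaya algebra, and is linear over the $p$-centre, which is the Frobenius twist of $\cO(\fg)$. Dividing by the maximal ideal of $e$ gives the claim.
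\end{proof}

\subsection{Main results}

\begin{theorem}\label{thm:main}
Let $p>h$ and $\chi\in\fg^\ast$. Assume that one of the following holds.
\begin{enumerate}
\item[(a)] The element $\chi$ is regular in some Levi subalgebra of $\fg$. This is automatic in type $A$.
\item[(b)] The prime $p$ is larger than a bound which depends only on the root system.
\end{enumerate}
Then every simple $U_\chi(\fg)$-module $L$ with regular Harish-Chandra character satisfies
\[\cV(L)\;=\;\cN\cap\fz(\chi),\]
and has complexity $d(\chi)$. In case \textup{(b)}, for every simple $U_\chi(\fg)$-module $L'$, the graded space $\Ext^\bullet_{U_\chi(\fg)}(L,L')$ is either zero or has growth rate $d(\chi)$.
\end{theorem}
\begin{proof}
By Proposition~\ref{prop:morita}, we can compute extension groups over the algebra $B$ attached to $(\fl',e)$. In case (b), we take a bound for which Theorem~\ref{thm:BM} holds for all the finitely many root systems of Levi subalgebras. Theorem~\ref{thm:large} then gives the last statement. In particular $\Ext^\bullet(L,L)$ has growth rate $d(\chi)$. In case (a), the element $e$ is regular in a Levi subalgebra of $\fl'$. Theorem~\ref{thm:levi} then gives a simple $L'$ for which $\Ext^\bullet(L,L')$ has growth rate $d(\chi)$.

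In both cases $\dim\cV(L)\ge d(\chi)$. The right-hand side of \eqref{eq:premet} is irreducible of dimension $d(\chi)$, so the inclusion is an equality.
\end{proof}

Supports of modules with a $p$-character are compatible with restriction and with tensor products, and they detect projectivity \cite[\S\S6--7]{FP}. We thus obtain the following explicit tests.

\begin{corollary}
Let $L$ be as in Theorem~\ref{thm:main}.
\begin{enumerate}
\item For a restricted subalgebra $\fk\subset\fg$, the module $L$ is projective over $U_\chi(\fk)$ if and only if no non-zero nilpotent element of $\fk$ centralises $\chi$.
\item For a non-zero finite dimensional module $M$ with $p$-character $\chi'$, the module $L\otimes M$ is projective over $U_{\chi+\chi'}(\fg)$ if and only if $\cV(M)\cap\fz(\chi)=\{0\}$.
\end{enumerate}
\end{corollary}

\subsubsection{}\label{sec:quantum}
Now let $G$ be simple and simply connected over $\mC$. Let $\zeta$ be a root of unity whose order $\ell\ge h$ is an odd prime power, prime to the order of the centre of $G$, and prime to $3$ in type $G_2$. Let $U_\zeta$ be the simply connected De Concini--Kac quantum group. The spectrum of its Frobenius centre has a standard \'etale map $\eta$ to $G$. For a character $\chi$ of the Frobenius centre, let $U_\zeta^\chi$ be the corresponding finite dimensional quotient. A Harish-Chandra character of $U_\zeta$ is an orbit of the Weyl group in a maximal torus, and it is called regular if this orbit is free.

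\begin{theorem}\label{thm:quantum}
Assume that $u=\eta(\chi)$ is unipotent. Every simple $U_\zeta^\chi$-module $L$ with regular Harish-Chandra character has complexity
\[d\;=\;\dim Z_G(u)-\rk Z_G(u).\]
For every simple $U_\zeta^\chi$-module $L'$, the graded space $\Ext^\bullet_{U_\zeta^\chi}(L,L')$ is either zero or has growth rate $d$.
\end{theorem}
\begin{proof}
Write $u=\exp(e)$. The exponential map identifies the formal neighbourhoods of $e\in\fg$ and $u\in G$, and also those of their Springer fibres. Consider the completion of $U_\zeta$ at the central character of $L$. By \cite[Theorem~1.1]{Ta}, its finitely generated modules are equivalent to the exotic sheaves on the formal neighbourhood of the Springer fibre. By \cite[\S1.5]{BM}, these are the finitely generated modules over the completion of $A$ at $e$. Both equivalences are, by construction, linear over the completed Frobenius centre.

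The direct factor of $U_\zeta^\chi$ with the Harish-Chandra character of $L$ is therefore Morita equivalent to $B$. The claims follow from Theorem~\ref{thm:large} and \ref{sec:e}.
\end{proof}

\subsection{Singular characters}

For $\chi=0$ and large $p$, the support of a simple module depends only on its Harish-Chandra character, also when the latter is singular \cite{DNP}. This does not carry over to other $\chi$.

\begin{proposition}\label{prop:singular}
Let $\fg=\mathfrak{sl}_4$ and $p\ge5$, and let $\chi$ be subregular nilpotent. There are simple $U_\chi(\fg)$-modules $L,L'$ with the same Harish-Chandra character and $\cV(L)\neq\cV(L')$.
\end{proposition}
\begin{proof}
We take $\chi(y)=\operatorname{tr}(ey)$ with $e=E_{13}+E_{34}$. We write weights as $4$-tuples modulo $(1,1,1,1)$. Let $\fq\subset\fq'$ be the standard parabolic subalgebras with block sizes $(2,1,1)$ and $(2,2)$. Then $\chi$ vanishes on $\fq$. The weight $\lambda$ with $\lambda+\rho=(1,0,2,2)$ defines a one-dimensional restricted $\fq$-module. Set
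\[M=U_\chi(\fq')\otimes_{U_0(\fq)}\bk_\lambda,\qquad L=U_\chi(\fg)\otimes_{U_\chi(\fq')}M.\]
The module $L$ has dimension $p^5$, and the orbit of $e$ has dimension $10$. By Premet's theorem \cite{P1}, every $U_\chi(\fg)$-module has dimension divisible by $p^5$, so $L$ is simple.

The nilradical of $\fq'$ acts trivially on $M$, so $e$ acts as $E_{34}$. On the basis $v_j=E_{43}^j\otimes1$, $0\le j<p$, we have $E_{34}v_j=-j^2v_{j-1}$. Hence $M$ is free over $\bk[e]/(e^p)$. Frobenius reciprocity identifies $\Ext^\bullet_{U_\chi(\fg)}(L,-)$ with $\Ext^\bullet_{U_\chi(\fq')}(M,-)$, so the support of $L$ is contained in that of $M$. Thus $e\notin\cV(L)$.

Now order the standard basis of $\bk^4$ as $1,3,4,2$, and let $\fl$ be the Levi subalgebra with block sizes $(3,1)$. Then $e$ is regular in $[\fl,\fl]=\mathfrak{sl}_3$. Let $M'$ be a simple quotient of the baby Verma module of $U_\chi(\fl)$ with highest weight $\mu$, where $\mu+\rho=(2,1,0,2)$ in the new order. Its Harish-Chandra character for $\mathfrak{sl}_3$ is regular. By Theorem~\ref{thm:main}(a), $M'$ is not free over $\bk[e]/(e^p)$.

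The $U_\chi(\fg)$-module parabolically induced from $M'$ has the same Harish-Chandra character as $L$. It is isomorphic to $U_0(\fu^-)\otimes M'$, where $\fu^-$ is the abelian opposite nilradical. The action of $\fl$ preserves the degree in $U_0(\fu^-)$, so $M'$ is a direct summand over $\fl$. The induced module is therefore not free over $\bk[e]/(e^p)$, and it has a composition factor $L'$ with $e\in\cV(L')$.
\end{proof}

\appendix

\section{The twisted complex}\label{sec:app}

The construction in \cite{AB} is written for commutative rings, but it only uses that the $f_w$ are central. We recall it, and thereby prove Lemma~\ref{lem:model}.

\subsubsection{}
Let $K=A\otimes\Lambda U$ be the Koszul dg algebra, with $U$ in homological degree $1$ and $dw=f_w$. We view $M$ and $N$ as dg $K$-modules in degree $0$. Choose a semi-free resolution $F\to M$ over $K$ which lives in non-negative homological degrees and is finitely generated over $A$ in each degree. In the graded case we choose $F$ graded. In particular, $F$ is a projective resolution of $M$ over $A$.

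Set $X=\Hom_A(F,N)$, and let $\partial_w$ be induced by the action of $w\in\Lambda^1U$ on $F$, with the usual signs. Then $\partial_w^2=0$. The operator $d\partial_w+\partial_wd$ is, up to sign, multiplication by $f_w$. This is zero on $X$, because $f_w$ is central and annihilates $N$.

\subsubsection{}
Let $U'\subset U$ have basis $w_i$, and set $K'=A\otimes\Lambda U'$. The dg algebra $K'\otimes_AK'$ is obtained from $K'$ by adjoining the odd cycles $w_i\otimes1-1\otimes w_i$ as exterior variables. Kill these cycles by adjoining divided power variables of degree $2$, which span an algebra $\Gamma$. The result is a resolution of the diagonal bimodule $K'$ which is semi-free on either side.

Tensoring it over $K'$ with $F$ gives a dg $K'$-module $F'=K'\otimes_A(\Gamma\otimes F)$ that is quasi-isomorphic to $M$. Filtering by the degree in $\Gamma$ and in $F$ shows that $F'$ is semi-free over $K'$. The graded dual of $\Gamma$ is $\bk[U']$, and $\Lambda^{>0}U'$ acts trivially on $N$. Hence $\Hom_{K'}(F',N)=C_{U'}$, and this complex computes $\Ext^\bullet_{K'}(M,N)$. If $U'$ is regular, then $K'\to A/U'$ is a quasi-isomorphism, so that $\Ext^\bullet_{K'}(M,N)=\Ext^\bullet_{A/U'}(M,N)$. \qed

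\end{document}
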